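\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newenvironment{demo}[1]{\par\smallskip\par\begin{trivlist}
\item[]{\bf #1}\ }{\end{trivlist}\par\smallskip\par}
\newcommand{\Proof}{\begin{demo}{{\it Proof.\ }}}
\newcommand{\QED}{\ \rule[0em]{0.5ex}{1.8ex}\end{demo}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cS}{{\cal S}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\var}{\mbox{\scriptsize -var}}

\begin{document}
\title{Large deviations in the exact modulus of continuity for spatial lifts of stochastic heat and Burgers-type equations}
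\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Inahama proved a Schilder type large deviation principle for the spatial rough path lift of the linear stochastic heat equation in the $\alpha$-H\"older topologies with $\alpha<1/2$. We prove it for Burgers-type systems with multiplicative space-time white noise and dissipation $(-\triangle)^\gamma$, for all $3/4<\gamma\le1$, in the topology of the exact modulus of continuity $\ell^{\gamma-1/2}\sqrt{\log(1/\ell)}$. Neither the modulus nor the threshold $3/4$ can be improved. In particular, we obtain the Freidlin-Wentzell principle for the multiplicative equation of Hairer and Weber, which Inahama left open.
\end{abstract}

\section{Introduction and main result}

Rough path theory divides the study of a stochastic equation into two steps. The noise is first lifted to a rough path, and the solution is then recovered from the lift by a continuous map. Large deviations fit this scheme well. Ledoux, Qian and Zhang \cite{lqz} proved Schilder's theorem for Brownian rough path and deduced the Freidlin-Wentzell theorem from it. Friz and Victoir \cite{fv07} treated more general Gaussian processes.

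Hairer \cite{hai} applied the scheme to stochastic PDEs, with the space variable as the parameter of the rough path. Hairer and Weber \cite{hw} extended his solution theory to multiplicative noise. The basic object in both papers is the spatial lift $\Psi$ of the solution $\psi$ of the stochastic heat equation on $S^1={\bf R}/{\bf Z}$. Inahama \cite{ina} proved that the dilations $\ve\Psi$ satisfy a large deviation principle in the space of continuous paths over the $\alpha$-H\"older geometric rough path space, for $1/3<\alpha<1/2$. This settles the small noise problem for additive noise. He pointed out that the multiplicative case does not follow, since the solution is not known to be a continuous function of $\Psi$. He also asked about the lifts of other Gaussian fields, among them the fractional heat equation.

Friz, Gess, Gulisashvili and Riedel \cite{fggr} lifted the linear equation with dissipation $(-\triangle)^\gamma$ for $\gamma>3/4$. Hairer and Weber \cite{hw2} proved large deviations for Wiener chaos with values in a separable Banach space, and applied them to singular equations through regularity structures. Together, these two works give a route to the linear fractional case in H\"older topologies of exponent below $\gamma-1/2$. Fractional Burgers-type equations with additive noise are solved in \cite{gip} for $\gamma>5/6$; see \cite{km} for a recent time-fractional version. Freidlin-Wentzell principles with multiplicative noise are classical when no rough integral is needed \cite{cw,cr}. For processes with one parameter, norms finer than the H\"older norms appear in \cite{eno,fv05}.

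We now describe our setting. Let $T>0$, $3/4<\gamma\le1$, and let $W$ be a cylindrical Brownian motion on $L^2(S^1,{\bf R}^d)$. We consider the ${\bf R}^d$-valued equation
\begin{equation}\label{spde}
du=\bigl[-(-\triangle)^\gamma u+f(u)+g(u)\partial_xu\bigr]dt+\ve\,\theta(u)\,dW,\qquad u(0)=u_0,
\end{equation}
on $[0,T]\times S^1$, where $g$ and $\theta$ are matrix valued. No gradient structure is imposed on $g$, and $\theta$ may be degenerate. For $h\in\cH:=L^2([0,T]\times S^1,{\bf R}^d)$, the skeleton equation is
\begin{equation}\label{skel}
\partial_tu=-(-\triangle)^\gamma u+f(u)+g(u)\partial_xu+\theta(u)h,\qquad u(0)=u_0.
\end{equation}
Put
\[
H=\gamma-\tfrac12,\qquad N=\lfloor1/H\rfloor\in\{2,3\},\qquad
\omega(\ell)=\ell^H\sqrt{2+\log(1/\ell)}\quad(0<\ell\le1),
\]
and let $V$ be the Sobolev space $W^{\gamma,2}(S^1,{\bf R}^d)$. Our assumptions are the following.
\begin{itemize}
\item[{\bf (A)}] $u_0\in V$, $f$ and $\theta$ are locally Lipschitz, and $g$ is of class $C^N$.
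\item[{\bf (B)}] For every $h\in\cH$, equation (\ref{skel}) has a mild solution $u^h\in C([0,T],V)$.
\end{itemize}
Condition {\bf (B)} is automatic if $g$ is bounded and $f,\theta$ grow at most linearly.

We will show that a solution of (\ref{spde}) has a canonical spatial lift $U^\ve$ of step $N$. The distance $d_\omega$ compares the $n$th levels of two such lifts over $[x,y]$ with $\omega(y-x)^n$, uniformly in $t$.

\vspace{3mm}
\noindent
{\bf Main result:}~{\it For every $\gamma\in(3/4,1]$, under {\bf (A)} and {\bf (B)}, the lifts $U^\ve$ satisfy a large deviation principle with respect to $d_\omega$ as $\ve\searrow0$, with a good rate function $I$. Already for the linear equation, the principle fails for every modulus $\tilde\omega$ with $\liminf_{\ell\searrow0}\tilde\omega(\ell)/\omega(\ell)=0$, and the canonical lift does not exist if $\gamma\le3/4$ and $d\ge2$.}
\vspace{3mm}

The precise statements are Theorem \ref{main} and Proposition \ref{sharp}. The theorem of \cite{ina} is the case $\gamma=1$, $f=g=0$, $\theta={\rm Id}$, $u_0=0$, with a weaker topology. Our theorem applies to any family of solutions, so uniqueness for (\ref{spde}) is not needed. It covers the global solutions of \cite{hw}. In the general case we construct probabilistically weak solutions up to the time when their norm reaches an arbitrarily high level.

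The methods of \cite{ina,fv07,hw2} rest on a fixed Wiener chaos and on approximations which converge in norm. Here $U^\ve$ is not a polynomial of the noise, and smooth approximations do not converge in $d_\omega$. Our main tool is an estimate of Gaussian strength for the lift of a stochastic convolution $Z$ with a random integrand. We obtain it by applying It\^o's formula in time to the spatial iterated integrals of the martingale $s\mapsto e^{-(t-s)(-\triangle)^\gamma}Z_s$. The use of this martingale is classical; see \cite{djr}. The splitting of $u$ into a stochastic convolution and a smoother part comes from \cite{hai,hw}. The comparison with the skeleton equation follows Azencott \cite{az}, and the role of weak compactness is as in \cite{bdm}.

In Section \ref{sec.rp} we introduce the path space and collect deterministic facts. Section \ref{sec.lift} constructs and estimates the lift of a stochastic convolution. In Section \ref{sec.eq} we define and construct solutions, and compare them with those of \cite{hw}. In Section \ref{sec.ldp} we prove the large deviation principle and its optimality. The letter $c$ stands for positive constants whose value may vary.

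\section{Path space with the exact modulus}\label{sec.rp}

In this section we fix notation and recall the results of rough path theory that we use. We write $V^s=W^{s,2}(S^1,{\bf R}^d)$, so that $V=V^\gamma$, and $C^\beta$ for the H\"older space on $S^1$. Let $\cS=\{(x,y)\mid0\le x\le y\le1\}$. Throughout, $\ell=y-x$. Put
\[
\kappa=H-\tfrac14=\gamma-\tfrac34>0,
\]
and fix $\alpha\in(1/(N+1),H)$. Then $\lfloor1/\alpha\rfloor=N$, $\alpha>1/4$ and $\alpha+\gamma>1$.

A rough path is a tuple $A=(a,A^1,\dots,A^N)$ with the following properties. The path $a:S^1\to{\bf R}^d$ is continuous, $A^1(x,y)=a(y)-a(x)$, and $(1,A^1,\dots,A^N)$ is a continuous map from $\cS$ to the free nilpotent group of step $N$ which satisfies Chen's identity. Set
\[
\|A(x,y)\|=\max_n|A^n(x,y)|^{1/n},\qquad \|A\|_\alpha=\sup|a|+\sup_{x<y}\ell^{-\alpha}\|A(x,y)\|.
\]
The $1/\alpha$-variation of $A$ is also computed with $\|A(x,y)\|$. We say that $A_i\to A$ {\it boundedly} if all components converge uniformly and $\sup_i\|A_i\|_\alpha<\infty$. By interpolation, this implies convergence for every H\"older exponent below $\alpha$. The lift of a sufficiently regular path $a$ by its iterated integrals is denoted by $\cL(a)$.

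Let $\cP_\omega$ be the set of families $(A_t)_{0\le t\le T}$ of rough paths which are jointly continuous in $(t,x,y)$ and satisfy $\sup_{t,\,x<y}\|A_t(x,y)\|/\omega(\ell)<\infty$. Its distance is
\[
d_\omega(A,B)=\sup_t|a_t(0)-b_t(0)|+\sum_{n=1}^N\ \sup_{t,\,x<y}\frac{|A^n_t(x,y)-B^n_t(x,y)|}{\omega(\ell)^n}.
\]
By interpolation, $\cP_\omega$ embeds continuously in the space of continuous paths over the $\alpha$-H\"older geometric rough path space. For $\gamma=1$ the latter is the space used in \cite{ina}.

The next proposition collects the Besov-variation embedding, the translation operator and the rough integral. See Appendix A.2 and Sections 9.4 and 10.6 of \cite{fvbk}.

\begin{prop}\label{facts}
{\rm (i)} Let $1/2<s\le1$ and $v\in V^s$. Then $\cL(v)$ exists as a Young lift, and
\[
\|v\|_{1/s\var;[x,y]}+\|\cL(v)(x,y)\|\le c\|v\|_{V^s}\ell^{s-1/2}.
\]
The map $\cL$ is Lipschitz on bounded subsets of $V^s$, for the uniform distance.

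\noindent
{\rm (ii)} For $\|A\|_\alpha<\infty$ and $v\in V$ there is a rough path $\cT_vA$ above $a+v$ with
\[
\|\cT_vA\|_{1/\alpha\var;[x,y]}\le c\bigl(\|A\|_{1/\alpha\var;[x,y]}+\|v\|_{1/\gamma\var;[x,y]}\bigr).
\]
We have $\cT_v\cL(a)=\cL(a+v)$ for $a\in V$. If $A_i\to A$ boundedly and $v_i\to v$ in $V$, then $\cT_{v_i}A_i\to\cT_vA$ boundedly.

\noindent
{\rm (iii)} If $g\in C^N$ and $\|A\|_\alpha<\infty$, the rough integral $\Gamma(x)=\int_0^xg(a)\,dA$ exists. It is the usual integral when $A$ lifts a smooth path, and
\[
|\Gamma(y)-\Gamma(x)|\le c\max\bigl\{\|A\|_{1/\alpha\var;[x,y]},\ \|A\|_{1/\alpha\var;[x,y]}^{1/\alpha}\bigr\}.
\]
Here $c$ depends on the $C^N$ norm of $g$ on a ball containing the range of $a$. Bounded convergence of $A$ implies uniform convergence of $\Gamma$.
\end{prop}

We have $\omega(\ell')(\ell')^{-\alpha}\le c\,\omega(\ell)\ell^{-\alpha}$ for $\ell'\le\ell$. Hence (i) and (ii) show that if $\|A(x,y)\|\le c_1\omega(\ell)+c_2\ell^H$ on $\cS$, then
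\begin{equation}\label{transl}
\|\cT_vA(x,y)\|\le c\bigl(c_1\omega(\ell)+(c_2+\|v\|_V)\ell^H\bigr).
\end{equation}

We define the nonlinearity of (\ref{spde}) as the distribution
\[
\cN(A)=f(a)+\Gamma(1)+\partial_x\bigl[\Gamma(x)-x\Gamma(1)\bigr]
\]
on $S^1$. For smooth $a$ we have $\cN(\cL(a))=f(a)+g(a)\partial_xa$. Since $C^\beta\subset V^{1/4}$ for $\beta>1/4$, the map $\cN$ takes values in $V^{-3/4}$. By (iii), it is bounded on sets where $\|A\|_\alpha$ is bounded, and continuous under bounded convergence.

Let $P_t=e^{-t(-\triangle)^\gamma}$, $\mu_k=|2\pi k|^{2\gamma}$ and $\cK\phi(t)=\int_0^tP_{t-s}\phi_s\,ds$. We need two standard properties of $\cK$.
\begin{itemize}
\item[(K1)] $\cK$ is bounded from $\cH$ to $C([0,T],V)\cap C^{1/2}([0,T],V^0)$.
\item[(K2)] $\cK$ is compact from $L^\infty([0,T],V^{-3/4})$ to $C([0,T],V)$. Its norm tends to $0$ with $T$.
\end{itemize}
The first follows from Schwarz's inequality in each Fourier mode. For the second, the norm of $P_t$ from $V^{-3/4}$ to $V^{\gamma+\kappa/2}$ is $O(t^{-1+\kappa/(4\gamma)})$. Thus bounded sets are mapped to sets which are bounded in $V^{\gamma+\kappa/2}$ and equicontinuous in $V$.

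\section{Spatial lift of a stochastic convolution}\label{sec.lift}

In this section $\sigma=\sigma(s,z)$ is a predictable matrix-valued field which vanishes for $s\notin[0,T]$ and satisfies
\begin{equation}\label{sig}
\sup_s\|\sigma(s,\cdot)\|_{C^{1/4}}\le K\qquad\mbox{a.s.}
\end{equation}
We put $Z_t=Z[\sigma]_t=\int_0^tP_{t-s}\sigma_s\,dW_s$, and $Z_t=0$ for $t<0$. Constants depend only on $K,T,\gamma,d$. The norm of $L^q(\PP)$ is written $\|\cdot\|_q$.

Let $p_t$ be the kernel of $P_t$ and $r=t^{1/(2\gamma)}$. It is the periodization of $r^{-1}p(\cdot/r)$, where $p$ is a probability density with $|p(z)|+|p'(z)|\le c(1+|z|)^{-1-2\gamma}$. From this and Parseval's identity, for $0<t\le T+2$ and $0\le\beta\le1$,
\begin{equation}\label{ker}
\|p_t\|_{L^2}^2\le\frac cr,\qquad\|p_t'\|_{L^2}^2\le\frac c{r^3},\qquad
\int_{-1/2}^{1/2}|z|^\beta|p_t'(z)|\,dz\le c\,r^{\beta-1}.
\end{equation}
The Burkholder-Davis-Gundy inequality for continuous martingales holds with a constant of order $\sqrt q$ \cite{ck}. Together with Minkowski's inequality it gives, for predictable $\phi$ and $q\ge2$,
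\begin{equation}\label{bdg}
\Bigl\|\iint\phi\,W(ds,dz)\Bigr\|_q\le c\sqrt q\,\Bigl(\iint\|\phi(s,z)\|_q^2\,dz\,ds\Bigr)^{1/2}.
\end{equation}

The following lemma is the key estimate of the paper.

\begin{lem}\label{ito}
Fix $t_*\in[0,T+1]$. For $-1\le s<t_*$ put $M_s=P_{t_*-s}Z_s$ and $X_s=\cL(M_s)$. Then, for $1\le n\le N$, $q\ge2$ and $-1\le s_1\le s_2<t_*$,
\begin{equation}\label{itoest}
\|X^n_{s_2}(x,y)-X^n_{s_1}(x,y)\|_q\le c\,q^{n/2}\ell^{nH}\min\bigl\{1,\ (t_*-s_1)^{\kappa/(2\gamma)}\ell^{-\kappa}\bigr\}.
\end{equation}
In particular, $\|X_s^n(x,y)\|_q\le c\,q^{n/2}\ell^{nH}$.
\end{lem}

\Proof
The last assertion is the case $s_1=-1$. We use the variable $r=(t_*-s)^{1/(2\gamma)}$, for which $|ds|=2\gamma r^{2H+1}dr/r$. Put
\[
\vartheta(r)=\min\{r/\ell,\ \ell/r\}^\kappa,\qquad\phi_z(w)=p_{t_*-s}(w-z).
\]
The process $M$ is a continuous martingale in $V^1$, and $dM_s(w)=\int\phi_z(w)\sigma(s,z)W(ds,dz)$. By (\ref{ker}) and (\ref{bdg}),
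\begin{equation}\label{deriv}
\|\partial_wM_s(w)\|_q\le c\sqrt q\,\Bigl(\int_r^\infty\rho^{2H-3}d\rho\Bigr)^{1/2}\le c\sqrt q\,r^{H-1}.
\end{equation}
Since $\cL(\cdot)^n(x,y)$ is a continuous polynomial on $V^1$, It\^o's formula applies to $X^n_s(x,y)$. We argue by induction on $n$, and estimate the martingale part and the drift separately.

\smallskip
{\bf The martingale part.} Each component is a finite sum of integrals of the form $\iint G_s(z)\sigma^{ij}(s,z)W^j(ds,dz)$, where
\[
G_s(z)=\int_x^yF(w)\,p'_{t_*-s}(w-z)\,dw .
\]
Here $F(w)$ is a component of $X_s^k(x,w)\otimes X_s^l(w,y)$, with $k+l=n-1$ and $X^0=1$. Put $m=q^{(n-1)/2}\ell^{(n-1)H}$. The induction hypothesis, Chen's identity and H\"older's inequality give
\[
\|F(w)\|_q\le cm,\qquad\|F(w)-F(w')\|_q\le cm\,(|w-w'|/\ell)^H\qquad(w,w'\in[x,y]).
\]
Extend $F$ by zero to $S^1$, and let $[\![\,\cdot\,]\!]$ be the norm of $L^2(S^1,L^q(\PP))$. The points $z$ for which the arc from $z$ to $z+\zeta$ contains $x$ or $y$ have measure at most $2|\zeta|$. Since $2H\le1$, we get
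\[
[\![F(\cdot+\zeta)-F]\!]^2\le cm^2\bigl(\ell^{1-2H}|\zeta|^{2H}+\min\{|\zeta|,\ell\}\bigr)\le cm^2\ell^{1-2H}|\zeta|^{2H}.
\]
Now $G_s(z)=\int(F(z+\zeta)-F(z))\,p'_{t_*-s}(\zeta)\,d\zeta$. Therefore (\ref{ker}) yields $[\![G_s]\!]\le cm\,\ell^{1/2-H}r^{H-1}$. The definition of $G_s$ also gives $[\![G_s]\!]\le cm\,\ell r^{-3/2}$. Hence
\begin{equation}\label{mart}
r^{2H+1}[\![G_s]\!]^2\le cm^2\ell^{2H}\min\bigl\{(r/\ell)^{4H-1},(\ell/r)^{2-2H}\bigr\}\le cm^2\ell^{2H}\vartheta(r)^2 .
\end{equation}

{\bf The drift.} Denote it by $D_s\,ds$. We claim that
\begin{equation}\label{drift}
r^{2H+1}\|D_s\|_q\le c\,q^{n/2}\ell^{nH}\vartheta(r).
\end{equation}
There is no drift for $n=1$. Let $Q(z)$ stand for an entry of $\sigma\sigma^{\rm T}(s,z)$, so that $\|Q\|_{C^{1/4}}\le c$. For $n=2$, a component of $D_s$ is
\[
\tfrac12\int Q(z)(\phi_z(y)-\phi_z(x))^2\,dz .
\]
This is bounded by $c\min\{r^{-1},\ell^2r^{-3}\}$, which proves (\ref{drift}).

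For $n=3$, two of the three factors are contracted, and we integrate out their variables. The three choices lead to the integrals over $w\in[x,y]$ of
\[
\tfrac12(\phi_z(w)-\phi_z(x))^2,\qquad(\phi_z(w)-\phi_z(x))(\phi_z(y)-\phi_z(w)),\qquad\tfrac12(\phi_z(y)-\phi_z(w))^2
\]
against a component of $d_wM_s(w)$. So it suffices to estimate $J=\int_x^yb(w)\,d_wM_s(w)$, where
\[
b(w)=\int Q(z)(\phi_z(w)-\phi_z(x_1))(\phi_z(w)-\phi_z(x_2))\,dz,\qquad x_1,x_2\in\{x,y\}.
\]
If $r\ge\ell$, then $|b|\le c\ell^2r^{-3}$ on $[x,y]$. By (\ref{deriv}), $r^{2H+1}\|J\|_q\le c\sqrt q\,\ell^{3H}(\ell/r)^{3-3H}$, as required.

Let $r<\ell$. Write $b=b_0+b_1$ with $b_0(w)=\int Q(z)\phi_z(w)^2dz$. We have $|b_1|\le c/r$ and
\[
|b_1'(w)|\le c\int|\phi_z'(w)|\,(\phi_z(x_1)+\phi_z(x_2))\,dz .
\]
The right hand side is deterministic, and its integral in $w$ is at most $c/r$. Integration by parts and the case $n=1$ give $\|\int_x^yb_1\,d_wM_s\|_q\le c\sqrt q\,\ell^H/r$.

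The function $b_0$ is the convolution of $Q$ with $p_{t_*-s}^2$, so $\|b_0\|_{C^{1/4}}\le c/r$. Let $\Sigma_j$ be the left-point Riemann sum for $\int_x^yb_0\,d_wM_s$ with $2^j$ equal intervals. By the case $n=1$,
\[
\|\Sigma_0\|_q\le c\sqrt q\,\ell^H/r,\qquad\|\Sigma_{j+1}-\Sigma_j\|_q\le c\sqrt q\,r^{-1}2^j(2^{-j}\ell)^{H+1/4}.
\]
Choose $j_0$ with $r/2<2^{-j_0}\ell\le r$. By (\ref{deriv}), the difference between the integral and $\Sigma_{j_0}$ has norm at most $c\sqrt q\,\ell r^{H-7/4}$. The sum of the preceding bounds over $j<j_0$ is of the same order, because $H+1/4<1$. Altogether,
\[
r^{2H+1}\|J\|_q\le c\sqrt q\,\bigl(\ell^Hr^{2H}+\ell r^{3H-3/4}\bigr)\le c\sqrt q\,\ell^{3H}(r/\ell)^\kappa,
\]
where we used $3H-3/4=3\kappa$. This proves (\ref{drift}).

Finally, for $r_1=(t_*-s_1)^{1/(2\gamma)}$ and $k=1,2$, we have $(\int_0^{r_1}\vartheta^k\,dr/r)^{1/k}\le c\min\{1,(r_1/\ell)^\kappa\}$. Thus (\ref{bdg}), (\ref{mart}) and (\ref{drift}) imply (\ref{itoest}).
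\QED

Now we remove the regularization. For $t\in[0,T]$ and $\delta\in(0,1]$, put $B(t,\delta)=\cL(P_\delta Z_t)$. We regard its components as functions of $(t,\delta,x,y)$.

\begin{prop}\label{lift}
Almost surely, $B$ extends continuously to ${\cal D}=[0,T]\times[0,1]\times\cS$. For every $\lambda\ge2$, the following statements hold outside an event of probability at most $ce^{-\lambda^2}$.

\noindent
{\rm (i)} The $\kappa/32$-H\"older norm of $B^n$ on ${\cal D}$ is at most $c\lambda^n$, and that of $P_\delta Z_t(x)$ is at most $c\lambda$.

\noindent
{\rm (ii)} $\|B(t,\delta)(x,y)\|\le c\,(\omega(\ell)+\lambda\ell^H)$ on ${\cal D}$.
\end{prop}

\Proof
Lemma \ref{ito} with $t_*=t+\delta$ gives
\begin{equation}\label{mom}
\|B^n(t,\delta)(x,y)\|_q\le c\,q^{n/2}\ell^{nH}.
\end{equation}
Let $\eta=|t-t'|+|\delta-\delta'|\le1$ and $\rho=\eta^{1/8}$. Suppose first that $\delta,\delta'\ge\rho$. For $k\ne0$,
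\[
\int_{\bf R}\bigl|e^{-\mu_k(t+\delta-s)}{\bf 1}_{s<t}-e^{-\mu_k(t'+\delta'-s)}{\bf 1}_{s<t'}\bigr|^2ds\le2\eta e^{-2\mu_k\rho}.
\]
Also $\sum_kk^2e^{-2\mu_k\rho}\le c\rho^{-2}$. By (\ref{bdg}) and Parseval's identity,
\[
\|\partial_wP_\delta Z_t(w)-\partial_wP_{\delta'}Z_{t'}(w)\|_q\le c\sqrt q\,\eta^{1/2}\rho^{-1}.
\]
By (\ref{deriv}), each of the two derivatives has norm at most $c\sqrt q\,\rho^{-1}$. The iterated integrals of order $n\le3$ therefore differ by at most $cq^{n/2}\eta^{1/2}\rho^{-3}=cq^{n/2}\eta^{1/8}$ in $L^q$.

Otherwise $\delta,\delta'\le2\rho$. We then replace $(t,\delta)$ by $(t-\rho,\delta+\rho)$, and likewise $(t',\delta')$. By (\ref{itoest}) this changes $B^n$ by at most $cq^{n/2}\rho^{\kappa/2}$ in $L^q$. The preceding computation applies to the new pairs.

Increments in $(x,y)$ are controlled by (\ref{mom}) and Chen's identity. We conclude that
\[
\|B^n({\bf z})-B^n({\bf z}')\|_q\le c\,q^{n/2}|{\bf z}-{\bf z}'|^{\kappa/16},\qquad{\bf z}=(t,\delta,x,y).
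\]
The same bound with $n=1$ holds for $P_\delta Z_t(x)$. Indeed, this function is determined by $B^1$ and its spatial mean $\int_0^t\!\int\sigma\,W(ds,dz)$.

The constant in Kolmogorov's theorem is uniform for large $q$. Hence $B$ extends to ${\cal D}$, and the H\"older norms in (i) have $L^q$ norms at most $cq^{n/2}$. The inequality $\PP(|\xi|>e\|\xi\|_q)\le e^{-q}$ with $q=\lambda^2$ proves (i).

For (ii), let $\nu=32/\kappa$. For each $j\ge0$ take a $2^{-\nu j}$-net of ${\cal D}\cap\{\ell\le2^{-j}\}$ with at most $c2^{4\nu j}$ points. Apply (\ref{mom}) with $q=\lambda^2+4\nu j$. Outside an event of probability
\[
c\sum_{j\ge0}2^{4\nu j}e^{-\lambda^2-4\nu j}\le ce^{-\lambda^2},
\]
we have $|B^n|\le c(\lambda^2+j)^{n/2}2^{-jnH}$ on the $j$th net, for all $j$. By (i), passing from the net to an arbitrary point costs at most $c\lambda^n2^{-j}\le c\lambda^n2^{-jnH}$. Taking $j$ with $2^{-j-1}<\ell\le2^{-j}$ proves (ii).
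\QED

We call ${\bf Z}_t=B(t,0)$ the canonical lift of $Z_t$. Almost surely it belongs to $\cP_\omega$, and $\cL(P_\delta Z_t)\to{\bf Z}_t$ boundedly for all $t$ simultaneously.

\begin{remark}\label{same}\rm
For $\gamma=1$ and $\sigma={\rm Id}$, this is the lift $\Psi$ of \cite{hw,ina}, which is the limit of polygonal approximations. The diagonal entries of both second levels are half squares. For $i\ne j$, expand the $(i,j)$ entry of either approximation in the orthogonal products of the real Fourier coefficients of $\psi^i_t$ and $\psi^j_t$. Both approximations converge in $L^2(\PP)$. In both, the coefficient attached to the trigonometric functions $e_k,e_l$ tends to $\int_x^y(e_k-e_k(x))\,de_l$. So the limits agree.
\end{remark}

\section{Burgers-type equation with multiplicative noise}\label{sec.eq}

From now on we assume {\bf (A)}. We begin with the skeleton equation. Its mild form is $u^h=Y^h+v^h$, where
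\[
Y^h=\cK[\theta(u^h)h],\qquad v^h=P_\cdot u_0+\cK[\cN(\cL(u^h))].
\]

\begin{lem}\label{skeleton}
For every $\tau\le T$, equation (\ref{skel}) has at most one solution in $C([0,\tau],V)$. If $g$ is bounded and $f,\theta$ grow at most linearly, then {\bf (B)} holds.
\end{lem}

\Proof
The space $V$ is an algebra, and multiplication is bounded from $V\times V^{\gamma-1}$ to $V^{\gamma-1}$. Since $g\in C^2$, the map $a\mapsto f(a)+g(a)\partial_xa$ is Lipschitz from bounded subsets of $V$ to $V^{\gamma-1}\subset V^{-3/4}$. By density it equals $\cN(\cL(a))$. On bounded subsets of $V$ we also have
\[
\|(\theta(a)-\theta(b))h_t\|_{V^0}\le c\|a-b\|_V\|h_t\|_{V^0}.
\]
By (K1) and (K2), the mild form defines a contraction on short intervals. This gives uniqueness, and a solution which continues as long as it is bounded in $V$.

On compact subintervals of its lifetime, maximal $L^2$ regularity gives $u\in L^2_tV^{3\gamma-1}\subset L^2_tV^1$, and then $u\in L^2_tV^{2\gamma}$. Under the growth conditions, the energy inequality reads
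\[
\frac d{dt}\|u\|_V^2+c^{-1}\|u\|_{V^{2\gamma}}^2\le c\|u\|_{V^1}^2+c(1+\|u\|_V^2)(1+\|h_t\|_{V^0}^2).
\]
As $1<2\gamma$, interpolation and Gronwall's lemma exclude explosion.
\QED

For a continuous path $(Y,v)$ in $C^{1/4}\times V$ and $R\in(0,\infty]$, put
\[
|(Y_t,v_t)|_*=\|Y_t\|_{C^{1/4}}+\|v_t\|_V,\qquad\tau_R=T\wedge\inf\{t\mid|(Y_t,v_t)|_*\ge R\}.
\]

\begin{defn}\label{sol}\rm
Let $(Y,v)$ be an adapted continuous process in $C^{1/4}\times V$, on a filtered probability space carrying $W$. We call $u=Y+v$ a {\it solution of (\ref{spde}) up to level $R$} if, almost surely, for $t\le\tau_R$,
\[
Y_t=\ve\int_0^tP_{t-s}\theta(u_s)\,dW_s,\qquad v_t=P_tu_0+\int_0^tP_{t-s}\cN(U_s)\,ds,\qquad U_t=\cT_{v_t}{\bf Y}_t .
\]
Its {\it lift} is $U^\ve=(U_{t\wedge\tau_R})_{0\le t\le T}$. For $R=\infty$ we speak of a global solution.
\end{defn}

After stopping at any finite level, the integrand $\theta(u)$ satisfies (\ref{sig}). So the canonical lift ${\bf Y}$ exists, and $U^\ve\in\cP_\omega$ by (\ref{transl}). By Proposition \ref{facts} (ii),
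\begin{equation}\label{intrinsic}
U_t=\lim_{\delta\searrow0}\cL(P_\delta u_t),\qquad
\cN(U_t)=f(u_t)+\lim_{\delta\searrow0}g(P_\delta u_t)\,\partial_xP_\delta u_t .
\end{equation}
Thus the lift and the nonlinearity depend only on $u_t$.

\begin{prop}\label{exist}
For every $\ve>0$ and $R<\infty$, a solution up to level $R$ exists on some filtered probability space.
\end{prop}

\Proof
Let $\chi$ be continuous, equal to $1$ on $[0,R]$ and to $0$ on $[R+1,\infty)$. For $j\ge1$ put $s_j=\max\{s-1/j,0\}$. On successive intervals of length $1/j$, define $u^j=Y^j+v^j$ by
\[
Y^j=\ve Z\bigl[\chi^j_{s_j}\theta(u^j_{s_j})\bigr],\qquad v^j=P_\cdot u_0+\cK\bigl[\chi^j_{s_j}\cN(U^j_{s_j})\bigr].
\]
Here $\chi^j_s=\chi(|(Y^j_s,v^j_s)|_*)$ and $U^j_s=\cT_{v^j_s}{\bf Y}^j_s$.

The stochastic integrands satisfy (\ref{sig}) uniformly in $j$. By Proposition \ref{lift}, the fields $B^j(t,\delta)=\cL(P_\delta Y^j_t)$ are tight for uniform convergence on ${\cal D}$, and the variables $\sup_{t,\delta}\|B^j(t,\delta)\|_\alpha$ are tight. By (\ref{transl}) and (K2), the $v^j$ are tight in $C([0,T],V)$. By Skorokhod's theorem we may assume that all these objects and the driving noises converge almost surely along a subsequence.

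Then $Y^j\to Y$ in $C([0,T],C^{1/4})$. The limit of $B^j$ equals $\cL(P_\delta Y_t)$ for $\delta>0$ and is continuous at $\delta=0$. Hence $U^j_{s_j}\to\cT_{v_s}{\bf Y}_s$ boundedly, and the equation for $v^j$ passes to the limit.

The limiting noise is a cylindrical Brownian motion for the filtration generated by the limiting processes. The stochastic integrands converge uniformly and are bounded in $C^{1/4}$. Expanding them in the space variable, we can apply the convergence theorem for stochastic integrals \cite{kp} to each Fourier coefficient of $Y^j$. The limit solves the equation with the cutoff $\chi(|(Y_s,v_s)|_*)$, which equals $1$ up to $\tau_R$.
\QED

We next compare with Hairer and Weber. Let $\gamma=1$ and $f=0$, and let $g,\theta$ be smooth and bounded with all their derivatives. Theorem 3.5 of \cite{hw} gives a global adapted mild solution $u$ with the following properties. It is H\"older continuous with exponents $\alpha/2$ in $t$ and $\alpha$ in $x$. The path $u_t$ is controlled by $\Psi_t$ with derivative $\ve\theta(u_t)$, and its controlled norm is square integrable in $t$. The term $g(u)\partial_xu$ is defined by the controlled integral.

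\begin{prop}\label{HW}
This solution is a global solution in the sense of Definition \ref{sol}.
\end{prop}

\Proof
Fix a time and omit it from the notation. Put $u'=\ve\theta(u)$ and $r=\sqrt\delta$. The controlled expansion of $u$ at the point $w$ gives
\begin{align*}
(P_\delta u-u)(w)&=u'(w)(P_\delta\psi-\psi)(w)+O(r^{2\alpha}),\\
\partial_wP_\delta u(w)&=u'(w)\,\partial_wP_\delta\psi(w)+O(r^{2\alpha-1}).
\end{align*}
Also $P_\delta\psi-\psi=O(r^\alpha)$ and $\partial_wP_\delta\psi=O(r^{\alpha-1})$. Use the first expansion for $\ell\ge r$, and integrate the second over $[x,y]$ for $\ell<r$. Uniformly in $\delta$, we obtain
\[
P_\delta u(y)-P_\delta u(x)=u'(x)\bigl(P_\delta\psi(y)-P_\delta\psi(x)\bigr)+O(\ell^{2\alpha}).
\]
By Remark \ref{same}, $\cL(P_\delta\psi)\to\Psi$ boundedly. We apply the stability of controlled integrals \cite[Section 2]{hw} with an exponent slightly below $\alpha$. It shows that the nonlinearity $\tilde\cN_t$ of \cite{hw} is the limit in (\ref{intrinsic}).

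The bound for controlled integrals gives $\tilde\cN\in L^1([0,T],V^{-3/4})$. Let $Y=\ve Z[\theta(u)]$, which has a canonical lift by localization. The norm of $P_t$ from $V^{-3/4}$ to $V$ is $O(t^{-7/8})$, so
\[
v:=u-Y=P_\cdot u_0+\cK\tilde\cN\in L^1([0,T],V).
\]
For almost every $t$ we therefore have $v_t\in V$, and $\tilde\cN_t=\cN(\cT_{v_t}{\bf Y}_t)$ by (\ref{intrinsic}).

It remains to prove that $v$ is continuous in $V$. Cut $[x,y]$ into at most $1+\int_x^y|\partial_wv_t|$ intervals, on each of which $v_t$ has total variation at most $1$. Apply Proposition \ref{facts} (ii) and (iii) on each of them. Summing, we get $|\Gamma(y)-\Gamma(x)|\le c\ell^\alpha(1+\|v_t\|_V)$, where $c$ depends on $\sup_t\|{\bf Y}_t\|_\alpha$. Hence
\[
\|v_t\|_V\le\|u_0\|_V+c\int_0^t(t-s)^{-7/8}(1+\|v_s\|_V)\,ds .
\]
The singular Gronwall lemma \cite[Lemma 7.1.1]{he} shows that $v$ is bounded in $V$. By (K2) it is continuous.
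\QED

\section{Large deviation principle}\label{sec.ldp}

In this section we assume {\bf (A)} and {\bf (B)}. We first prove a deterministic stability lemma. We then show that $U^\ve$ is exponentially close to a skeleton driven by a finite dimensional Gaussian control. The main theorem and its optimality come last.

Put $\cH_L=\{h\in\cH\mid\|h\|_\cH^2\le2L\}$. Define $\Phi:\cH\to\cP_\omega$ and the rate function by
\[
\Phi(h)=(\cL(u^h_t))_{0\le t\le T},\qquad I(A)=\inf\bigl\{\tfrac12\|h\|_\cH^2\ \big|\ \Phi(h)=A\bigr\},
\]
with $\inf\emptyset=\infty$. A time is called dyadic if it is a multiple of $2^{-j}T$ for some $j$.

\begin{lem}\label{stab}
Let $h_i\to h$ weakly in $\cH$, let $0\le\ve_i\to0$, and let $\max_t|(Y^h_t,v^h_t)|_*<R<\infty$. Let $(Y^i,v^i)$ be deterministic continuous paths in $C^{1/4}\times V$. Denote their exit times $\tau_R$ by $\tau_i$, and put $u^i=Y^i+v^i$. Assume the following.

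\noindent
{\rm (a)} The fields $B^i(t,\delta)=\cL(P_\delta Y^i_t)$ extend to a bounded equicontinuous family on ${\cal D}$, and $\|B^i(t,\delta)(x,y)\|\le c(\ve_i\omega(\ell)+\ell^H)$.

\noindent
{\rm (b)} $v^i=P_\cdot u_0+\cK[{\bf 1}_{[0,\tau_i]}\cN(U^i)]$, where $U^i_t=\cT_{v^i_t}B^i(t,0)$.

\noindent
{\rm (c)} For each dyadic $t$, every Fourier coefficient of $Y^i_t-\cK[{\bf 1}_{[0,\tau_i]}\theta(u^i)h_i](t)$ tends to $0$.

\noindent
Then $\max_t|(Y^i_t,v^i_t)|_*<R$ for large $i$, and $d_\omega(U^i,\Phi(h))\to0$.
\end{lem}

\Proof
It suffices to prove the conclusion along a subsequence of any given subsequence. By (a) and (\ref{transl}), ${\bf 1}_{[0,\tau_i]}\cN(U^i)$ is bounded in $L^\infty_tV^{-3/4}$. By (K2) and the Ascoli-Arzel\`a theorem, we may assume that
\[
\tau_i\to\tau,\qquad v^i\to v\mbox{ in }C([0,T],V),\qquad B^i\to B\mbox{ uniformly on }{\cal D}.
\]
Since $\alpha>1/4$, also $Y^i\to Y$ in $C([0,T],C^{1/4})$. Put $u=Y+v$.

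The functions ${\bf 1}_{[0,\tau_i]}\theta(u^i)h_i$ converge weakly in $\cH$ to ${\bf 1}_{[0,\tau]}\theta(u)h$. By (c) and (K1),
\[
Y=\cK[{\bf 1}_{[0,\tau]}\theta(u)h]\in C([0,T],V).
\]
For $\delta>0$ we have $B(t,\delta)=\cL(P_\delta Y_t)$. Since $B$ is continuous and $P_\delta Y_t\to Y_t$ in $V$, it follows that $B(t,0)=\cL(Y_t)$. By Proposition \ref{facts} (ii), $U^i_{t_i}\to\cL(u_t)$ boundedly whenever $t_i\to t$. In particular, $U^i\to\cL(u)$ uniformly in $(t,x,y)$.

Dominated convergence in (b) now shows that $u$ solves (\ref{skel}) on $[0,\tau]$. By Lemma \ref{skeleton}, $(Y,v)=(Y^h,v^h)$ on this interval. Hence $|(Y^i_{\tau_i},v^i_{\tau_i})|_*$ converges to a number smaller than $R$. For large $i$ the level $R$ is thus not reached. Consequently $\tau=T$ and $\cL(u)=\Phi(h)$.

Finally, (\ref{transl}) and Proposition \ref{facts} (i) give
\[
\|U^i_t(x,y)\|+\|\cL(u_t)(x,y)\|\le c(\ve_i\omega(\ell)+\ell^H).
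\]
The intervals with $\ell\le\ell_0$ therefore contribute at most
\[
c\sum_{n=1}^N\bigl(\ve_i+(2+\log(1/\ell_0))^{-1/2}\bigr)^n
\]
to $d_\omega(U^i,\Phi(h))$. The contribution of the other intervals tends to $0$ by uniform convergence. Let $i\to\infty$ and then $\ell_0\searrow0$.
\QED

\begin{cor}\label{cont}
For each $L$, the map $\Phi$ is continuous from $\cH_L$ with the weak topology to $\cP_\omega$, and $\sup_{h\in\cH_L}\max_t|(Y^h_t,v^h_t)|_*<\infty$. In particular, $\{I\le L\}=\Phi(\cH_L)$ is compact.
\end{cor}

\Proof
Let $h_i\to h$ weakly and take $R$ as in Lemma \ref{stab}. Let $\tau_i$ be the exit time of $(Y^{h_i},v^{h_i})$ at level $R$. Put
\[
Y^i=\cK[{\bf 1}_{[0,\tau_i]}\theta(u^{h_i})h_i],\qquad v^i=P_\cdot u_0+\cK[{\bf 1}_{[0,\tau_i]}\cN(\cL(u^{h_i}))].
\]
This pair agrees with $(Y^{h_i},v^{h_i})$ up to $\tau_i$, so (b) and (c) hold. By (K1), the maps $(t,\delta)\mapsto P_\delta Y^i_t$ are bounded in $V$ and equicontinuous in $V^0$. They are thus equicontinuous in $V^s$ for $1/2<s<\gamma$. Proposition \ref{facts} (i) gives (a) with $\ve_i=0$.

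The lemma shows that $\Phi(h_i)\to\Phi(h)$ and that the norms along the sequence are eventually below $R$. Since $\cH_L$ is weakly compact and metrizable, all the assertions follow.
\QED

Divide $[0,T]\times S^1$ into boxes of size $2^{-j}T\times2^{-j}$. Let $\Pi_j$ be the orthogonal projection of $\cH$ onto the functions which are constant on each box. Let $h^\ve_j$ be the function equal to $\ve W(\square)/|\square|$ on each box $\square$. It is $\ve$ times a standard Gaussian vector in the finite dimensional space $\Pi_j\cH$. Hence
\begin{equation}\label{chi}
\limsup_{\ve\searrow0}\ve^2\log\PP(h^\ve_j\notin\cH_L)\le-L .
\end{equation}

Let $R_\ve\in(0,\infty]$ tend to $\infty$ as $\ve\searrow0$. For each $\ve$, let $U^\ve$ be the lift of any solution up to level $R_\ve$. The probability space may depend on $\ve$.

\begin{prop}\label{approx}
For all $L,\eta>0$ there is $j_0$ such that, for every $j\ge j_0$,
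\[
\limsup_{\ve\searrow0}\ve^2\log\PP\bigl(d_\omega(U^\ve,\Phi(h^\ve_j))>\eta\ \mbox{ or the level $R_\ve$ is reached}\bigr)\le-L .
\]
\end{prop}

\Proof
The event is measurable, since the suprema in $d_\omega$ may be taken over countable sets. Put $R=1+\sup_{h\in\cH_L}\max_t|(Y^h_t,v^h_t)|_*$ and $\tau=\tau_R$. Let $\ve\le1$ be so small that $R_\ve\ge R$ and $\lambda:=\sqrt L/\ve\ge2$. Without changing $(Y,v)$ on $[0,\tau]$, we redefine it by
\[
Y=\ve Z[{\bf 1}_{[0,\tau]}\theta(u)],\qquad v=P_\cdot u_0+\cK[{\bf 1}_{[0,\tau]}\cN(U)].
\]
The stochastic integrand satisfies (\ref{sig}) with $K$ depending only on $R$ and $\theta$.

Let $E_1$ be the event on which the bounds of Proposition \ref{lift} hold for this $\lambda$. Then $\PP(E_1^c)\le ce^{-L/\ve^2}$. As $\ve\lambda=\sqrt L$, condition (a) of Lemma \ref{stab} holds on $E_1$ with deterministic bounds independent of $\ve$. By (\ref{transl}) and (K2), on $E_1$ the function $u=Y+v$ lies in a fixed compact subset of $C([0,T]\times S^1)$.

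For $k\in{\bf Z}$ put
\[
\phi_k(s,z)=e^{\mu_ks}e^{-2\pi\sqrt{-1}kz}\,\theta(u(s,z))\,{\bf 1}_{s<\tau}.
\]
The $k$th Fourier coefficient of $Y_t$ is $e^{-\mu_kt}\ve\int_0^t\!\int\phi_k\,W(ds,dz)$. Let $\phi_{k,j}$ be the predictable step function whose value on each box is the value of $\phi_k$ at its earliest left corner. By the compactness just noted, there are deterministic numbers $\eta_{k,j}>0$, independent of $\ve$, such that
\[
\|\phi_k-\phi_{k,j}\|_{L^2([0,T]\times S^1)}\le\eta_{k,j}\ \mbox{ on }E_1,\qquad\lim_{j\to\infty}\eta_{k,j}=0 .
\]

A continuous real martingale $m$ starting at $0$ satisfies $\PP(\sup|m|\ge b,\ \langle m\rangle_T\le a)\le2e^{-b^2/(2a)}$. Apply this to the real and imaginary parts of each component. For a suitable $c$, the event $E_2$ on which
\[
\sup_t\Bigl|\ve\int_0^t\!\!\int(\phi_k-\phi_{k,j})\,W(ds,dz)\Bigr|\le c\sqrt L\,\eta_{k,j}\qquad\mbox{for all }|k|\le j
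\]
then satisfies $\PP(E_1\setminus E_2)\le c(j+1)e^{-L/\ve^2}$.

If $t$ is a multiple of $2^{-j}T$, the definition of $h_j^\ve$ gives
\[
\ve\int_0^t\!\!\int\phi_{k,j}\,W(ds,dz)=\int_0^t\!\!\int\phi_{k,j}\,h^\ve_j\,dz\,ds .
\]
Put $E_{j,\ve}=E_1\cap E_2\cap\{h_j^\ve\in\cH_L\}$, and remove the null set where one of the preceding identities fails. On $E_{j,\ve}$, for such $t$ and for $|k|\le j$, Schwarz's inequality shows that
\begin{equation}\label{four}
\bigl|\mbox{$k$th Fourier coefficient of }Y_t-\cK[{\bf 1}_{[0,\tau]}\theta(u)h^\ve_j](t)\bigr|\le c\sqrt L\,\eta_{k,j}.
\end{equation}

We claim that there are $j_0$ and $\ve_0$ with the following property. For $j\ge j_0$ and $\ve\le\ve_0$, on $E_{j,\ve}$ the level $R$ is not reached and $d_\omega(U^\ve,\Phi(h_j^\ve))\le\eta$.

Suppose not. Then there are $j_i\to\infty$, $\ve_i\to0$ and points of $E_{j_i,\ve_i}$ at which this fails. Along a subsequence, the corresponding controls $h_i\in\cH_L$ converge weakly to some $h\in\cH_L$. The corresponding paths satisfy (a) and (b) of Lemma \ref{stab}, and (c) follows from (\ref{four}). Hence the level $R$ is not reached for large $i$, and the lifts converge to $\Phi(h)$. By Corollary \ref{cont}, $\Phi(h_i)\to\Phi(h)$ too. This is a contradiction.

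For each fixed $j$, the bounds above and (\ref{chi}) give $\limsup_{\ve\searrow0}\ve^2\log\PP(E_{j,\ve}^c)\le-L$. This proves the proposition.
\QED

We can now prove the main theorem. The space $\cP_\omega$ is not separable, so we state the result with inner and outer probabilities $\PP_*$ and $\PP^*$. For measurable events these are the usual bounds.

\begin{thm}\label{main}
Let $3/4<\gamma\le1$ and assume {\bf (A)} and {\bf (B)}. Let $U^\ve$ be the lift of any solution of (\ref{spde}) up to level $R_\ve\in(0,\infty]$, where $R_\ve\to\infty$ as $\ve\searrow0$. Then $I$ is a good rate function on $(\cP_\omega,d_\omega)$, and for every $G\subset\cP_\omega$,
\[
-\inf_{G^\circ}I\le\liminf_{\ve\searrow0}\ve^2\log\PP_*(U^\ve\in G)\le\limsup_{\ve\searrow0}\ve^2\log\PP^*(U^\ve\in G)\le-\inf_{\overline G}I .
\]
Moreover, $\ve^2\log\PP(\mbox{the level $R_\ve$ is reached})\to-\infty$.
\end{thm}

\Proof
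The first assertion follows from Corollary \ref{cont}, and the last from Proposition \ref{approx}.

For the upper bound, let $0<L<\inf_{\overline G}I$. The compact set $\Phi(\cH_L)$ is at distance greater than some $\eta>0$ from $\overline G$. For every $j$,
\[
\{U^\ve\in G\}\subset\{d_\omega(U^\ve,\Phi(h^\ve_j))>\eta\}\cup\{h^\ve_j\notin\cH_L\}.
\]
By Proposition \ref{approx} and (\ref{chi}), the upper limit is at most $-L$.

For the lower bound, let $\Phi(h)\in G^\circ$. Choose $\eta>0$ so that $G$ contains the closed ball of radius $2\eta$ about $\Phi(h)$. By Corollary \ref{cont} there is $\rho>0$ such that $d_\omega(\Phi(h'),\Phi(h))\le\eta$ whenever $\|h'-h\|_\cH\le2\rho$. Take $L>\|h\|_\cH^2/2$, and then $j\ge j_0$ with $\|\Pi_jh-h\|_\cH\le\rho$. We have
\[
\PP_*(U^\ve\in G)\ge\PP\bigl(\|h^\ve_j-\Pi_jh\|_\cH\le\rho\bigr)-\PP\bigl(d_\omega(U^\ve,\Phi(h^\ve_j))>\eta\bigr).
\]
The finite dimensional Gaussian density shows that the first term is at least $\exp(-(\|h\|_\cH^2/2+o(1))/\ve^2)$. The second is at most $\exp(-(L-o(1))/\ve^2)$. This proves the lower bound.
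\QED

We turn to optimality. Let $\psi=Z[{\rm Id}]$ solve the linear equation with zero initial value. For $\gamma>3/4$ the corresponding lift $U^\ve$ is the dilation $\ve\Psi$ of its canonical lift, and $\Phi(0)$ is the trivial rough path. Part (ii) below is the analogue of the divergence found by Coutin and Qian \cite{cq} for fractional Brownian motion.

\begin{prop}\label{sharp}
{\rm (i)} Let $3/4<\gamma\le1$, and let $\tilde\omega:(0,1]\to(0,\infty)$ be nondecreasing. Then $\ve\Psi$ satisfies the large deviation principle with rate function $I$ for $d_{\tilde\omega}$ if and only if $\liminf_{\ell\searrow0}\tilde\omega(\ell)/\omega(\ell)>0$. If this lower limit vanishes, then $d_{\tilde\omega}(\ve\Psi,\Phi(0))=\infty$ almost surely.

\noindent
{\rm (ii)} Let $1/2<\gamma\le3/4$, $d\ge2$ and $t>0$. Then the second levels $\cL(P_\delta\psi_t)^2(0,1)$ are not tight as $\delta\searrow0$.
\end{prop}

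\Proof
Fix $t>0$. Each component of $\psi_t$ is a stationary Gaussian process. For $k\ne0$ its $k$th Fourier coefficient has variance $c_k=(1-e^{-2\mu_kt})/(2\mu_k)\asymp|k|^{-2\gamma}$.

(i) If the lower limit is positive, then $d_{\tilde\omega}\le c\,d_\omega$ and Theorem \ref{main} applies. For the converse, let $\ell$ be small. For $0\le i\le1/(8\ell)$ put
\[
x_i=4i\ell,\qquad\xi_i=\psi^1_t(x_i+\ell)-\psi^1_t(x_i).
\]
For $i\ne j$ and $z=|x_i-x_j|\in[4\ell,1/2]$,
\[
\EE(\xi_i-\xi_j)^2=16\sum_kc_k\sin^2(\pi k\ell)\sin^2(\pi kz)\ge c\,\ell^{2\gamma}\sum_{1/(4\ell)\le k\le1/(2\ell)}\sin^2(\pi kz)\ge c\,\ell^{2H}.
\]
In the last step we used that a sum of $\cos(2\pi kz)$ over consecutive $k$ has modulus at most $1/(2z)\le1/(8\ell)$.

Sudakov's inequality \cite[Theorem 3.18]{lt} gives $\EE\max_i\xi_i\ge c\,\omega(\ell)$. The Gaussian Poincar\'e inequality gives ${\rm Var}(\max_i\xi_i)\le\max_i{\rm Var}(\xi_i)\le c\ell^{2H}$. Hence, for a smaller $c>0$,
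\[
\PP\bigl(\max_i\xi_i\ge c\,\omega(\ell)\bigr)\to1\qquad(\ell\searrow0).
\]
Apply this along a sequence on which $\tilde\omega/\omega\to0$. It follows that $d_{\tilde\omega}(\ve\Psi,\Phi(0))=\infty$ almost surely. Since $I(\Phi(0))=0$, the lower bound fails for every ball about $\Phi(0)$.

(ii) The $(1,2)$ entry is $\int_0^1P_\delta\psi^1_t\,d_xP_\delta\psi^2_t$. Its variance is $\sum_k(2\pi k)^2c_k^2e^{-4\mu_k\delta}$. This tends to infinity, because $\sum_{k\ge1}k^{2-4\gamma}=\infty$. The $L^4$ and $L^2$ norms are equivalent on the second Wiener chaos, so the Paley-Zygmund inequality excludes tightness.
\QED

We close with the Freidlin-Wentzell principle. Projection onto the underlying path is continuous. By Theorem \ref{main} and the contraction principle, the solutions $u^\ve$, stopped at level $R_\ve$, satisfy a large deviation principle for the norm
\[
\sup_{t,x}|u(t,x)|+\sup_{t,\,x<y}\frac{|u(t,y)-u(t,x)|}{\omega(y-x)}.
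\]
The good rate function is $\inf\{\frac12\|h\|_\cH^2\mid u^h=u\}$. When $\theta$ is everywhere invertible, it equals
\[
\frac12\int_0^T\!\!\int_{S^1}\bigl|\theta(u)^{-1}\bigl(\partial_tu+(-\triangle)^\gamma u-f(u)-g(u)\partial_xu\bigr)\bigr|^2dx\,dt
\]
on its effective domain. By Lemma \ref{skeleton} and Proposition \ref{HW}, this applies without stopping to the solutions of Hairer and Weber with $u_0\in W^{1,2}$. This answers the question on multiplicative noise raised in \cite{ina}.

\begin{remark}\rm
We have not proved pathwise uniqueness or global existence for (\ref{spde}) under {\bf (A)} and {\bf (B)} alone. Theorem \ref{main} shows that neither affects the large deviations. The optimality in Proposition \ref{sharp} concerns spatial moduli of continuity and the canonical lift. We have not considered norms of Besov-Orlicz type.
\end{remark}

\end{document}
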